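\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\BBC}{\mathbb{C}}
\newcommand{\BBA}{\mathbb{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\Ei}{\CE^\infty}
\newcommand{\Ci}{C^\infty}
\newcommand{\tW}{\widetilde W}
\newcommand{\fnij}[2]{[\![#1,#2]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
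\title[Shadows, rigidity, and permutability]{On shadows, rigidity, and
permutability for families of B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Igonin--Krasil'shchik theorem on families of B\"acklund transformations of
special type is extended to all smooth families: each of them evolves along a
nonlocal symmetry shadow defined in an auxiliary affine covering, which in
general cannot be omitted. For autonomous analytic equations with a constant
solution and a dispersion curve free of straight lines, the description is made
exact: a nondegenerate family fixing this solution is recovered from one member
and the linear part of the shadow. If the dispersion relation is simple,
Bianchi permutability and nonlinear superposition follow, with no Lax pair
assumed.
\end{abstract}
\maketitle

\section*{Introduction}
The classical method of solving the sine-Gordon equation $u_{xy}=\sin u$ rests
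on two properties of the relations
\begin{equation}\label{eq:sG}
(u+v)_x=2\la\sin\frac{u-v}{2},\qquad (u-v)_y=\frac2\la\sin\frac{u+v}{2}.
\end{equation}
First, they take solutions to solutions for every $\la\ne0$. Second, transforms
$v_1$, $v_2$ of the same solution $u$ with different parameters have a common
transform $v_{12}$, in which the parameters are interchanged, and $v_{12}$ is
found from $u$, $v_1$, $v_2$ without integration. The second property is
Bianchi's permutability theorem.

Igonin and Krasil'shchik \cite{IK} asked when this construction can be repeated
for another equation. They considered families of coverings
$\tau_\la=\tau\circ A_\la$, where $A_\la$ are diffeomorphisms of the total
space, and proved that the structural elements satisfy
\begin{equation}\label{eq:IK}
U_{\tau_\la}=U_\tau+\la\fnij{U_\tau}{X}+O(\la^2),
\end{equation}
where $X$ is a shadow in $\tau$. The cohomological approach was carried over to
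flat representations in \cite{IKK} and to graded equations in \cite{KK}, while
families that do not come from classical symmetries were exhibited in
\cite{CI}. Formula \eqref{eq:IK} concerns a special class of families, describes
them to the first order only, and leaves permutability open. The proofs of
permutability known to us either use a spectral problem \cite{CD,TU} or treat
equations one at a time; see \cite{Kol} for a recent account of equations of KdV
type.

We address all three points. Theorem~\ref{thm:shadow} gives the shadow formula
for an arbitrary smooth family and arbitrary equations, the shadow being defined
in an auxiliary covering. Proposition~\ref{pr:KdV} shows that without this
covering the formula is false, even if shadows of any order are allowed. The
main result, Theorem~\ref{thm:main}, deals with analytic equations and
transformations that have a constant solution, the vacuum. Under conditions
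imposed \emph{only on the linearization at the vacuum}, the whole family is
determined by one member and the linear part of its shadow, and the
permutability theorem holds. In this class, therefore, the second of the two
properties above is a consequence of the first.

Our tool is the expansion of solutions in exponentials, as in \cite{Ros}. It is
a form of Poincar\'e's normal form method, which was applied to conservation
laws in \cite{ZS} and is closely related to the symbolic method for symmetries
\cite{SW}. For equations solvable by the spectral transform, B\"acklund
transformations are known to multiply the reflection coefficient by a rational
function \cite{CD}; the symbol introduced below takes the place of this function
when no spectral problem is given. That variation of the B\"acklund parameter
produces nonlocal symmetries is known for particular equations \cite{LHC,RS}.

The first section fixes the language and states the conditions on the
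linearization. In the second one, we construct formal wave solutions and show
that they separate analytic functions. The third section contains both theorems,
and the fourth one the counterexample.

\section{Equations, coverings, and vacua}\label{sec:1}
We use the terminology of \cite{KV-book,KV-trends}. Let $\Ei$ be the infinite
prolongation of a formally integrable equation with independent variables
$x_1,\dots,x_n$ and total derivatives $D_1,\dots,D_n$. A \emph{covering}
$\tau\colon W\to\Ei$ of \emph{rank} $r$ is locally given by fiber coordinates
$w=(w^1,\dots,w^r)$ and equalities $D_jw=\Psi_j$ such that the extended total
derivatives commute. Its structural element is
$U_\tau=\id-\sum_jdx_j\otimes D_j$.

Let $\tW\to W$ be one more covering and $X\colon\Ci(W)\to\Ci(\tW)$ be a
derivation with $X(x_j)=0$. The Fr\"olicher--Nijenhuis bracket is then
\begin{equation}\label{eq:FN}
\fnij{U_\tau}{X}=-\sum_jdx_j\otimes[D_j,X],\qquad
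[D_j,X]=D_j\circ X-X\circ D_j .
\end{equation}
A \emph{shadow} in $\tW\to\Ei$ is a derivation $S\colon\Ci(\Ei)\to\Ci(\tW)$ that
annihilates all $x_j$ and commutes with all $D_j$. Thus $S(u)$ is a solution of
the linearized equation.

Suppose now that the equation is analytic, does not contain the $x_j$
explicitly, and has a constant solution, called the \emph{vacuum}. Center the
internal coordinates $z_1,z_2,\dots$ other than the $x_j$ at the vacuum. Let
$\CO$ be the algebra of convergent complex power series, each in finitely many
$z_i$, and $\gm$ be its maximal ideal. The $D_j$ are commuting derivations of
$\CO$ preserving $\gm$. Hence
\[
L=\gm/\gm^2
\]
is a finitely generated module over $R=\BBC[\xi_1,\dots,\xi_n]$, where $\xi_j$
acts as $D_j$. This module is the equation linearized at the vacuum. The class
of $F-F(0)$ in $L$ is denoted by $dF$.

Any such algebra with derivations is called a \emph{germ}; for a germ $Z$ we
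write $\CO_Z$ and $L_Z$. A \emph{morphism} $\alpha\colon Z\to\CE$ is an algebra
homomorphism $\alpha^*\colon\CO_\CE\to\CO_Z$ commuting with the $D_j$. Its
\emph{linear part} $L_\CE\to L_Z$ is also denoted by $\alpha^*$.

We call a germ \emph{dispersive} if
\begin{enumerate}
\item[(i)] the annihilator of $L$ is the ideal of an algebraic curve
$\Ga\subset\BBC^n$, the \emph{dispersion curve}, no irreducible component of
which is a straight line;
\item[(ii)] $L$ has no nonzero submodule of finite dimension over $\BBC$.
\end{enumerate}
Let $K$ be the product of the function fields of the components of $\Ga$. An
element of $L$ annihilated by a non-zero-divisor of $\BBC[\Ga]$ generates a
finite-dimensional submodule. So $L$ embeds in
$L_K=L\otimes_{\BBC[\Ga]}K$. Off a finite subset of $\Ga$ the module $L$ defines
a vector bundle, and $L_K$ is the space of its rational sections. A dispersive
germ is \emph{simple} if $L_K\simeq K$. In this case the group
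$\Aut_KL_K=K^\times$ is commutative.

\begin{example}\label{ex:evol}
Let $u_t=F(u,u_1,\dots,u_k)$, where $u\in\BBC^m$, $u_i=D_x^iu$, and $F(0)=0$, and
let $\Omega(D_x)u$ be the linear part of $F$. Then $L=\BBC[\xi]^m$ and
$\Ga=\{\det(\eta-\Omega(\xi))=0\}$. The germ is dispersive if $\Omega(\xi)$ is
diagonalizable for generic $\xi$ and none of its eigenvalues is an affine
function of $\xi$. It is simple if, moreover, the eigenvalues are generically
distinct. This covers every scalar equation whose linear part has order at
least two, as well as the nonlinear Schr\"odinger and Boussinesq systems. The
nonlinear terms are arbitrary.
\end{example}

\begin{example}
For a scalar equation $u_{xy}=au_x+bu_y+cu+\dotsb$, the dots being nonlinear in
$u$, $u_x$, $u_y$, one has $L=\BBC[\Ga]$ with
$\Ga=\{(\xi-b)(\eta-a)=c+ab\}$. The germ is simple if $c+ab\neq0$.
\end{example}

A \emph{covering of germs} is a morphism $\tau\colon W\to\CE$ such that the
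coordinates of $\CE$ together with finitely many functions $w^1,\dots,w^r$ are
coordinates on $W$. Then $T_\tau=L_W/L$ has dimension $r$, and
$P_\tau=\supp T_\tau$ is a finite subset of $\BBC^n$. The pullback of $\tau$
along a morphism is a covering with the same module $T_\tau$.

Let $\CE$ be dispersive. Choose $q\in R$ that annihilates $T_\tau$ and does not
vanish identically on any component of $\Ga$. The formula $l\mapsto q^{-1}(ql)$
gives the unique $R$-linear map
\begin{equation}\label{eq:embed}
L_W\to L_K
\end{equation}
extending the embedding of $L$. Its kernel meets $L$ trivially and is therefore
finite-dimensional. We call $\tau$ \emph{regular} if $L_W$ satisfies (ii) or,
equivalently, if \eqref{eq:embed} is injective. Then $W$ is dispersive with the
same curve $\Ga$, and $\tau^*$ becomes an isomorphism over $K$. For $r=1$
regularity means that the image of $dw$ in $L_K$ does not lie in $L$.

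\begin{lemma}\label{lem:prod}
If $\tau\colon W\to\CE$ and $\tau'\colon W'\to\CE$ are regular and
$P_\tau\cap P_{\tau'}=\emptyset$, then the Whitney product $Z=W\times_\CE W'$ is
regular.
\end{lemma}
\begin{proof}
One has $L_Z/L_W=T_{\tau'}$ and $L_Z/L_{W'}=T_\tau$. So the localization of $L_Z$
at any point $p\in\BBC^n$ coincides with that of $L_W$ or of $L_{W'}$. Hence no
nonzero element of $L_Z$ is annihilated by the maximal ideal of $p$. But a
nonzero finite-dimensional submodule would contain a common eigenvector of the
$\xi_j$.
\end{proof}

\section{Wave solutions}\label{sec:2}
Let $p_1,\dots,p_N\in\BBC^n$ and
$\BBA_N=\BBC[\ep_1,\dots,\ep_N]/(\ep_1^2,\dots,\ep_N^2)$. For
$I\subset\{1,\dots,N\}$ put $\ep_I=\prod_{i\in I}\ep_i$ and
$p_I=\sum_{i\in I}p_i$. Define derivations of $\BBA_N$ by
$\pd_j\ep_I=p_I^j\ep_I$, where $p^j$ is the $j$th coordinate of $p$. One may
think of $\ep_i$ as $e^{p_i\cdot x}$ times an infinitesimal constant.

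A \emph{wave} of a germ is an algebra homomorphism $h\colon\CO\to\BBA_N$ with
$h\circ D_j=\pd_j\circ h$. It has the form
\[
h(F)=F(0)+\sum_ia_i(dF)\,\ep_i+\dotsb,
\]
where the \emph{amplitudes} $a_i$ are linear functionals on $L$ satisfying
\begin{equation}\label{eq:plane}
a_i\circ\xi_j=p_i^j\,a_i,\qquad j=1,\dots,n.
\end{equation}

\begin{lemma}\label{lem:wave}
If $p_I\notin\supp L$ whenever $|I|\ge2$, then for any solution
$a=(a_1,\dots,a_N)$ of \eqref{eq:plane} there is exactly one wave $h[a]$ with
the amplitudes $a$.
\end{lemma}
\begin{proof}
The terms displayed above define a wave modulo all $\ep_I$ with $|I|\ge2$. We
restore these monomials one by one in the order of increasing $|I|$. At each
step the new monomial $\ep_I$ is annihilated by the maximal ideal of the new
quotient of $\BBA_N$.

Lift the values of the coordinates arbitrarily. We get a homomorphism $h$ to the
new quotient. The difference $\pd_j\circ h-h\circ D_j$ is a derivation with
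values in $\BBC\ep_I$, so that
\[
\pd_jh(F)-h(D_jF)=e_j(dF)\,\ep_I
\]
for some functionals $e_j$ on $L$. Put $\zeta_j=p_I^j-\xi_j$. Computing
$\pd_k\pd_jh(F)=\pd_j\pd_kh(F)$ by this formula, we find
\[
e_j\circ\zeta_k=e_k\circ\zeta_j .
\]
Any other lift has the form $h(F)+b(dF)\ep_I$, and it replaces $e_j$ by
$e_j+b\circ\zeta_j$. Since $p_I\notin\supp L$, the Nullstellensatz gives
$q_k\in R$ such that $\sum_kq_k\zeta_k=1$ on $L$. Hence the equations
$e_j+b\circ\zeta_j=0$ have the unique solution $b=-\sum_ke_k\circ q_k$.
\end{proof}

Let $\Ga$ be a curve as in (i). A statement is said to hold for \emph{generic}
waves if, for every $N$, it holds for all amplitudes and for $(p_1,\dots,p_N)$
in a dense Zariski open subset of $\Ga^N$.

\begin{lemma}\label{lem:nonres}
Let $P\subset\BBC^n$ be finite. For generic $(p_1,\dots,p_N)\in\Ga^N$ one has
$p_I\notin\Ga\cup P$ whenever $|I|\ge2$.
\end{lemma}
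\begin{proof}
It is enough to show that a sum $\Ga_1+\dots+\Ga_k$ of $k\ge2$ components,
repetitions being allowed, does not lie in $\Ga\cup P$. Otherwise this sum,
being irreducible and infinite, lies in one component $\Ga_0$. Fix
$c\in\Ga_3+\dots+\Ga_k$, with $c=0$ for $k=2$. Then $\Ga_1+p+c=\Ga_0$ for all
$p\in\Ga_2$. So $\Ga_1$ is invariant under a nonzero translation. It then
contains infinitely many points of a straight line and coincides with this line,
contrary to (i).
\end{proof}

Thus a dispersive germ has a unique generic wave with given amplitudes.
Moreover, \emph{a generic wave has a unique lift to any covering}
$\tau\colon W\to\CE$, regular or not. Indeed, amplitudes extend uniquely from
$L$ to $L_W$ when $p_i\notin P_\tau$. Since $\supp L_W\subset\Ga\cup P_\tau$,
Lemmas~\ref{lem:wave} and~\ref{lem:nonres} give a unique wave of $W$ with the
extended amplitudes, and by uniqueness it restricts to the initial one.

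\begin{lemma}\label{lem:dense}
Let $F$ be a function on a dispersive germ. If $h(F)=0$ for generic waves $h$,
then $F=0$.
\end{lemma}
\begin{proof}
Clearly, $F(0)=0$. If $F\ne0$, then $F\in\gm^N\setminus\gm^{N+1}$ for some
$N\ge1$. Its leading term is a nonzero symmetric tensor $F_N\in L^{\otimes N}$,
the tensor power being taken over $\BBC$. The coefficient of
$\ep_1\dotsm\ep_N$ in $h[a](F)$ equals $N!\,(a_1\otimes\dots\otimes a_N)(F_N)$.

Off a finite subset of $\Ga$, the module $L$ embeds in the space of regular
sections of a vector bundle, and the solutions $a_i$ of \eqref{eq:plane} form
the dual of its fiber at $p_i$. So $L^{\otimes N}$ embeds in the sections of the
external tensor power of this bundle. The section $F_N$ vanishes on a dense
subset of $\Ga^N$. Hence $F_N=0$, a contradiction.
\end{proof}

\section{B\"acklund transformations and the main result}\label{sec:3}
A \emph{B\"acklund transformation} between $\CE_1$ and $\CE_2$ is a pair of
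coverings $\tau_i\colon W\to\Ei_i$, $i=1,2$, with a common total space and a
common Cartan distribution on it \cite{KV-trends}. A \emph{smooth family} of
such transformations consists of a manifold $\mathbf W$ with a function $\la$
ranging over an interval $J$, an integrable $n$-dimensional distribution tangent
to the level sets $W_\la$, and two fiber bundles
$(\tau_i,\la)\colon\mathbf W\to\Ei_i\times J$ that restrict to coverings on each
$W_\la$. A local trivialization of the second bundle turns the structural
elements of the coverings $\tau_2\colon W_\la\to\Ei_2$ into a family $U_\la$ on
a fixed manifold. The spaces $W_\la$ with their distributions need not be
isomorphic to each other.

Let $\tW_\la$ be the set of vectors $\Theta$ tangent to $\mathbf W$ at points of
$W_\la$ and such that $\Theta(\la)=1$ and $\tau_{1*}\Theta=0$. This is an affine
bundle over $W_\la$, whose rank equals that of $\tau_1$.

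\begin{theorem}\label{thm:shadow}
For any smooth family of B\"acklund transformations and any $\la$, the bundle
$\tW_\la\to W_\la$ is canonically a covering, and
\begin{equation}\label{eq:evol}
\frac{dU_\la}{d\la}=\fnij{U_\la}{X_\la},
\end{equation}
where $X_\la\colon\Ci(W_\la)\to\Ci(\tW_\la)$ is a derivation whose restriction
$S_\la$ to $\Ci(\Ei_2)$ is a shadow. This shadow does not depend on the
trivialization.
\end{theorem}
\begin{proof}
Take coordinates adapted to $\tau_1$, in which $D_jw=\Psi_j$ with $\Psi_j$
depending on $\la$. Then $\Theta=\pd_\la+s\cdot\pd_w$, where $s$ are fiber
coordinates on $\tW_\la$. We regard $\Theta$ as a derivation with values in
functions that also depend on $s$, and set
\begin{equation}\label{eq:aux}
D_js=\pd_\la\Psi_j+s\cdot\pd_w\Psi_j .
\end{equation}
This is the only extension of $D_j$ for which $[D_j,\Theta]=0$. It is flat,
because $[D_j,D_k]s=\Theta([D_j,D_k]w)=0$.

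Let $x_j'$ and $D_j'$ be the independent variables and total derivatives lifted
from $\CE_2$. The $D'_j$ are combinations of the $D_k$ with coefficients in
$\Ci(\mathbf W)$. Put $\Theta'=\Theta-\sum_k\Theta(x_k')D_k'$. The commutator
$[D_j',\Theta']$ is a combination of the $D_k'$ and annihilates all $x_k'$, so
it vanishes. Thus the restriction $S_\la$ of $\Theta'$ to $\Ci(\Ei_2)$ is a
shadow.

Let $\pd_\la'$ be the derivative with respect to $\la$ in the chosen
trivialization of $\tau_2$. The derivation $X_\la=\Theta'-\pd_\la'$ annihilates
$\la$ and the $x_k'$, and it restricts to $S_\la$. Finally,
$[\pd_\la',D_j']=[D_j',X_\la]$, which is \eqref{eq:evol} by \eqref{eq:FN}.
\end{proof}

\begin{remark}
For $\Ei_1=W$, $\tau_1=\id$, and $\tau_2=\tau\circ A_\la$ one has $\tW_\la=W$.
So \eqref{eq:IK} is the case of Theorem~\ref{thm:shadow} in which $\tau_1$ has
rank zero.
\end{remark}

From now on, $\CE$ is a dispersive germ. A transformation $\CB$ of $\CE$ is a
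pair of coverings of germs $\tau_1,\tau_2\colon W\to\CE$; thus it is autonomous,
keeps the independent variables, and takes the vacuum to itself. We call $\CB$
\emph{nondegenerate} if these coverings are regular and
\begin{equation}\label{eq:min}
L_W=\tau_1^*L+\tau_2^*L .
\end{equation}
The last condition says that $W$ is immersed in $\CE\times\CE$, i.e., that $\CB$
is a relation between the jets of two solutions with no superfluous variables.
The points of $P_{\tau_1}$ and of $P_{\tau_2}$ are called the \emph{poles} and
the \emph{zeros} of $\CB$, and
\[
f=(\tau_1^*)^{-1}\circ\tau_2^*\in\Aut_KL_K
\]
is its \emph{symbol}. Denote by $af$ the collection of amplitudes
$a_i\circ f(p_i)$. If $\tilde h$ is the lift of a generic wave $h[a]$ along
$\tau_1$, then by the uniqueness in Lemma~\ref{lem:wave}
\begin{equation}\label{eq:action}
\tilde h\circ\tau_1^*=h[a],\qquad\tilde h\circ\tau_2^*=h[af].
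\end{equation}

\begin{example}
The transformation \eqref{eq:sG} has the symbol $f=(\la-\xi)/(\la+\xi)$ on the
curve $\xi\eta=1$. It is nondegenerate, since $v$ is a fiber coordinate and
$f\,du\notin L$. The second example of \cite{IK} is the Wahlquist--Estabrook
transformation of the potential KdV equation. After a constant is subtracted
from $v$, its $x$-part reads
\[
v_x=-u_x-2\kappa(v-u)-\tfrac12(v-u)^2 .
\]
It is nondegenerate for $\kappa\ne0$, with $f=(2\kappa-\xi)/(2\kappa+\xi)$.
\end{example}

Given morphisms $\alpha,\beta\colon Z\to\CE$, we say that $\CB$ \emph{takes
$\alpha$ to $\beta$} if there is a morphism $\iota\colon Z\to W$ with
$\tau_1\circ\iota=\alpha$ and $\tau_2\circ\iota=\beta$. This nonlinear condition
turns out to be equivalent to its linearization.

\begin{proposition}\label{pr:lift}
Let $Z$ be a dispersive germ with the curve $\Ga$ and $\CB$ be nondegenerate.
Then $\CB$ takes $\alpha$ to $\beta$ if and only if $\beta^*=\alpha^*\circ f$ on
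$L_K$, and in this case $\iota$ is unique. In particular, two morphisms
$Z\to\CE$ with the same linear part coincide.
\end{proposition}
\begin{proof}
Necessity is obvious. By \eqref{eq:min} and the inverse function theorem, one
can choose $g^1,\dots,g^r\in\gm$ so that the functions $w^\nu=\tau_2^*g^\nu$ are
fiber coordinates for $\tau_1$. The only candidate for $\iota^*$ is the algebra
homomorphism defined by
\[
\iota^*\circ\tau_1^*=\alpha^*,\qquad\iota^*w^\nu=\beta^*g^\nu .
\]
Let $h$ be a generic wave of $Z$ and $h\circ\alpha^*=h[a]$. By the hypothesis,
$h\circ\beta^*=h[af]$. Now \eqref{eq:action} shows that $h\circ\iota^*$ and
$\tilde h$ agree on all coordinates of $W$, and hence coincide. Therefore $h$
annihilates the functions
\[
\iota^*D_jF-D_j\iota^*F,\quad F\in\CO_W,\qquad\text{and}\qquad
\iota^*\tau_2^*G-\beta^*G,\quad G\in\CO_\CE .
\]
They vanish by Lemma~\ref{lem:dense}. For the last assertion take the identity
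transformation for $\CB$.
\end{proof}

Consider now nondegenerate transformations $\CB_1$, $\CB_2$, $\CB_1'$, $\CB_2'$
with symbols $f_1$, $f_2$, $f_1'$, $f_2'$. Let $Z=W_1\times_\CE W_2$ be the
Whitney product of the first coverings of $\CB_1$ and $\CB_2$. It carries three
morphisms $u,v_1,v_2\colon Z\to\CE$, which represent a solution and its two
transforms.

\begin{proposition}\label{pr:square}
Assume that $\CB_1$, $\CB_2$ have no common pole, and that the same is true for
$\CB_1'$, $\CB_2'$. A morphism $v_{12}\colon Z\to\CE$ such that $\CB_2'$ takes
$v_1$ to $v_{12}$ and $\CB_1'$ takes $v_2$ to $v_{12}$ exists if and only if
$f_1f_2'=f_2f_1'$. It is unique and is found by solving finitely many analytic
equations, without integration.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:prod}, $Z$ is dispersive. Necessity and uniqueness follow from
Proposition~\ref{pr:lift}. Let $f_1f_2'=f_2f_1'$.

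Pull back the first covering of $\CB_2'$ along $v_1$ and that of $\CB_1'$ along
$v_2$, and let $Y\to Z$ be the Whitney product of these pullbacks. The second
coverings of $\CB_2'$ and $\CB_1'$ give morphisms $y_1,y_2\colon Y\to\CE$. One
has $L_Y/L_Z=T_2'\oplus T_1'$, where $T_i'$ is supported at the poles of
$\CB_i'$. Consider the $R$-linear map
\[
y_1^*-y_2^*\colon L\to T_2'\oplus T_1' .
\]
Both of its components are surjective by \eqref{eq:min}. The supports being
disjoint, some polynomial acts as $1$ on $T_2'$ and as $0$ on $T_1'$. Hence the
map itself is surjective. Choose functions $g^\nu\in\gm$ such that the $dg^\nu$
go to a basis. By the implicit function theorem, the equations
\begin{equation}\label{eq:implicit}
y_1^*g^\nu=y_2^*g^\nu
\end{equation}
can be solved for the fiber coordinates of $Y$. They define an analytic section
$\sigma\colon Z\to Y$.

Let $h$ be a generic wave of $Z$ with $h\circ u^*=h[a]$, and let $\tilde h$ be
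its lift to $Y$. By \eqref{eq:action},
\[
\tilde h\circ y_1^*=h[af_1f_2']=h[af_2f_1']=\tilde h\circ y_2^* .
\]
So $\tilde h$ satisfies \eqref{eq:implicit}, i.e., $\tilde h=h\circ\sigma^*$.
Consequently, $h$ annihilates $\sigma^*D_jF-D_j\sigma^*F$ for all $F\in\CO_Y$ and
$\sigma^*(y_1^*G-y_2^*G)$ for all $G\in\CO_\CE$. By Lemma~\ref{lem:dense},
$\sigma$ is a morphism and $y_1\circ\sigma=y_2\circ\sigma$. This common morphism
is $v_{12}$.
\end{proof}

It remains to relate symbols to shadows. In an \emph{analytic family} $\CB_\la$
the functions $\Psi_j$ and $\tau_2^*G$ depend analytically on $\la$, which
ranges over a connected domain, and the vacuum is at $w=0$. By \eqref{eq:aux},
the point $w=s=0$ is a vacuum of $\tW_\la$, and $S_\la(G)=\Theta(\tau_2^*G)$
vanishes there. So $S_\la$ has a linear part $L\to L_{\tW_\la}$. We compose it
with the map \eqref{eq:embed} for the covering
$\tW_\la\to W_\la\xrightarrow{\tau_1}\CE$.

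\begin{lemma}\label{lem:lin}
The linear part of $S_\la$ equals $\dot f_\la=df_\la/d\la$.
\end{lemma}
\begin{proof}
Let $\omega$ and $\omega'$ be the images of $dw$ and $ds$ in $L_K^r$.
Linearization of the equations $D_jw=\Psi_j$ and \eqref{eq:aux} gives
\[
\xi_j\omega=b_j+C_j\omega,\qquad
\xi_j\omega'=\dot b_j+\dot C_j\omega+C_j\omega',
\]
where $b_j\in L^r$ and $C_j$ are numerical matrices. If a linear form $\ell$ is
nonconstant on every component of $\Ga$, then the matrix $\ell(\xi)-\ell(C)$ is
invertible over $K$. Hence $\omega$ is a fraction with coefficients analytic in
$\la$, and $\omega'=\dot\omega$. Now if $d\tau_2^*G=l+c\cdot dw$ with $l\in L$,
then $f_\la(dG)=l+c\cdot\omega$, while the linear part of $S_\la(G)$ is
$\dot l+\dot c\cdot\omega+c\cdot\omega'$.
\end{proof}

We call $\gamma_\la=f_\la^{-1}\dot f_\la$ the \emph{symbol of the shadow}. It is
the same linear part expressed through the transformed solution. We can now
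state the main result.

\begin{theorem}\label{thm:main}
Let $\CE$ be a dispersive germ, and let all transformations be nondegenerate.
\begin{enumerate}
\item A transformation is determined by its symbol up to a unique isomorphism.
\item An analytic family $\CB_\la$ is determined, for all $\la$, by one member
$\CB_{\la_0}$ and the symbols $\gamma_\la$ of its shadows. Namely, $\CB_\la$ is
the transformation whose symbol solves $\dot f=f\gamma_\la$ with the initial
value $f_{\la_0}$.
\end{enumerate}
If $\CE$ is simple, then in addition\textup{:}
\begin{enumerate}
\setcounter{enumi}{2}
\item Any two transformations $\CB_1$, $\CB_2$ without common poles satisfy the
Bianchi permutability theorem. There is a unique superposition morphism
$v_{12}\colon W_1\times_\CE W_2\to\CE$ such that $\CB_2$ takes $v_1$ to $v_{12}$
and $\CB_1$ takes $v_2$ to $v_{12}$, and it is found without integration.
\item For $\CB_1,\dots,\CB_k$ with pairwise disjoint sets of poles, repeated
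superposition defines morphisms
$v_I\colon W_1\times_\CE\dots\times_\CE W_k\to\CE$, $I\subset\{1,\dots,k\}$, that
do not depend on the order of the steps. For $i\notin I$ the transformation
$\CB_i$ takes $v_I$ to $v_{I\cup\{i\}}$.
\item If no pole of either of $\CB_1$, $\CB_2$ is a zero of the other, then
their two compositions are isomorphic. Common poles are allowed here.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\CB$ and $\CB'$ have the same symbol, Proposition~\ref{pr:lift} gives
unique morphisms $W'\to W$ and $W\to W'$ compatible with both coverings. By the
uniqueness statement of the same proposition, they are mutually inverse.

(2) If $f$ and $g$ solve the same equation $\dot f=f\gamma_\la$, then $fg^{-1}$
does not depend on $\la$. It remains to apply Lemma~\ref{lem:lin} and (1).

(3) The symbols lie in the commutative group $K^\times$. Apply
Proposition~\ref{pr:square} with $\CB_i'=\CB_i$.

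(4) The product $Z$ is dispersive by Lemma~\ref{lem:prod}. We construct by
induction on $|I|$ a morphism $v_I$ with the linear part
$f_I=\prod_{i\in I}f_i$. For $|I|\le1$ it is given. Suppose that $v_I$,
$v_{I\cup\{i\}}$, and $v_{I\cup\{j\}}$ are constructed. By
Proposition~\ref{pr:lift}, they define a morphism $Z\to W_i\times_\CE W_j$. Its
composition with the superposition morphism has the linear part $f_If_if_j$. By
the same proposition, this composition depends only on the set $I\cup\{i,j\}$,
and $\CB_i$ takes $v_I$ to $v_{I\cup\{i\}}$ for all $I$ and $i\notin I$.

(5) The total space $V$ of the composition ``$\CB_1$, then $\CB_2$'' is the
Whitney product of the second covering of $\CB_1$ and the first covering of
$\CB_2$. It is regular by Lemma~\ref{lem:prod}. The symbol of the composition is
$f_1f_2$, and
\[
L_V=L+f_1L+f_1f_2L\subset L_K .
\]
Localize at a point $p$. If $p$ is not a pole of $\CB_1$, then
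$(f_1L)_p\subset L_p$. Otherwise $p$ is not a zero of $\CB_2$, so that
$L_p\subset(f_2L)_p$ and $(f_1L)_p\subset(f_1f_2L)_p$. Hence $L_V=L+f_1f_2L$, and
the composition is nondegenerate. The same holds for the opposite order, and (1)
applies.
\end{proof}

\begin{corollary}
Let $u_t=F(u,u_1,\dots,u_k)$, $F(0)=0$, be a scalar analytic equation whose
linear part has order at least two. Let
\[
v_x=B(u,u_x,v;\la)=a(\la)v+c(\la)\bigl(u_x-b(\la)u\bigr)+\dotsb,
\qquad c\ne0,\quad a\ne b,
\]
define its B\"acklund autotransformations, the dots being analytic nonlinear
terms. Then for $a(\la)\neq a(\mu)$ the permutability theorem holds with a
formula free of derivatives,
\[
v_{12}=\Phi(u,v_1,v_2;\la,\mu),
\]
and this lattice equation is multidimensionally consistent in the sense of
\textup{\cite{ABS}}.
\end{corollary}
\begin{proof}
The transformations are nondegenerate, with the symbols $c(\xi-b)/(\xi-a)$.
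So Theorem~\ref{thm:main}\,(3) gives $v_{12}=\Phi(u,\dots,u_N,v_1,v_2)$. If
$N\ge1$, then the right-hand side of the identity
\[
D_xv_{12}=B\bigl(v_1,B(u,u_1,v_1;\la),v_{12};\mu\bigr)
\]
does not contain $u_{N+1}$, whence $\pd\Phi/\pd u_N=0$. Consistency is
Theorem~\ref{thm:main}\,(4).
\end{proof}

\begin{remark}
Although the waves are formal, the superposition formulas are convergent. For
equations and transformations given by finite systems, permutability amounts to
finitely many analytic identities. They hold for all solutions whose jets are
close to the vacuum and persist under analytic continuation. By uniqueness, they
are real for real data.
\end{remark}

\begin{remark}
Elementary examples show the role of the hypotheses. For $u_t=u_x$ the curve
$\Ga$ is a line, and the substitutions $v=u+u^2$ and $v=u+u^3$ have the same
linear part but do not commute. For the heat equation, the transformation
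$v=u+w$, $w_x=w_t=w$, is not regular; it differs from the identity but induces
the identity on $L_K$. For the same equation, $v=u_x$ does not commute with the
nonautonomous transformation $v=xu+2tu_x$. For the vector heat equation, which
is not simple, constant matrices give noncommuting transformations.

On the other hand, Theorem~\ref{thm:main} does not assert that transformations
exist. Nor does it apply to equations that are singular on constant solutions,
such as the Krichever--Novikov equation.
\end{remark}

\section{A family with no shadow in its own covering}\label{sec:4}
Consider the KdV equation $u_t=u_3+6uu_1$, distinct real numbers $\la_1$,
$\la_2$, $\la_3$, and the covering $\tau\colon W\to\Ei$ given by
\begin{equation}\label{eq:Ric}
D_xw_k=\la_k-u-w_k^2,\qquad D_tw_k=D_x\theta_k,\qquad
\theta_k=(2u+4\la_k)w_k-u_1,
\end{equation}
where $k=1,2,3$. Each $w_k$ defines the classical transformation
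$v=u+2D_xw_k$. By Crum's formulas \cite{Crum}, on a dense open set $\tau$ is one
of the two coverings of the composition of these three transformations. We take
it for $\tau_2$ and let the $\la_k$ depend on a parameter $\la$, with
$c_k=d\la_k/d\la$.

\begin{proposition}\label{pr:KdV}
Suppose that for some value of $\la$ equality \eqref{eq:evol} holds with a
smooth vector field $X$ on a nonempty open subset of $W$, where $X(x)=X(t)=0$.
Then $c_k$ is an affine function of $\la_k$. In particular, if $\la_1$, $\la_2$
are fixed and $\la_3=\la$, there is no value of $\la$ at which the family
evolves along a $\tau$-shadow.
\end{proposition}
\begin{proof}
Put $D=D_x$, $\pd_k=\pd/\pd w_k$, and $z=\det(1,\la_k,w_k)_{k=1,2,3}$. We work in
a small coordinate box where $z\ne0$. Equality \eqref{eq:evol} means that
$\pd_\la+X$ commutes with $D$ and $D_t$. So $\vf=X(u)$ and $\chi_k=X(w_k)$
satisfy
\begin{equation}\label{eq:phi}
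D_t\vf=D^3\vf+6D(u\vf),\qquad D\chi_k+2w_k\chi_k=c_k-\vf .
\end{equation}

For a nonzero vector $m\in\mathbb Z^3$ introduce the commuting operators
$\na=D-2\sum m_kw_k$ and $\na_t=D_t-2\sum m_k\theta_k$. Put also
\begin{gather*}
E=\sum\pd_k,\qquad\La=\sum\la_k\pd_k,\qquad H=\sum(w_k\pd_k+m_k),\\
Q=\sum(w_k^2\pd_k+2m_kw_k),\qquad\na_0=\pd_x+\La-Q .
\end{gather*}
Then $\na=\na_0-uE+\sum_{j\ge0}u_{j+1}\delta_j$, where $\delta_j=\pd/\pd u_j$,
and
\[
[E,Q]=2H,\qquad[H,Q]=Q,\qquad[H,E]=-E,\qquad[H,\La]=-\La .
\]
Extend the relation $\delta_{j-1}=[\delta_j,\na]$ to $j\le0$ as a definition.
This gives $\delta_{-1}=-E$, $\delta_{-2}=2H$, $\delta_{-3}=2(uE-\La-Q)$, and
\begin{equation}\label{eq:binom}
\delta_j\na^3=\na^3\delta_j+3\na^2\delta_{j-1}+3\na\delta_{j-2}+\delta_{j-3}.
\end{equation}

\emph{Step 1. If $\na y=0$, then $y=0$.} The coefficient of the highest
derivative shows that $y$ does not depend on the $u_j$. Hence $y$ is annihilated
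by $E$, $\na_0$, and all their commutators. These include
$[E,\na_0]=-2H$, $[H,\na_0]=-\La-Q$, and $[H,[H,\na_0]]=\La-Q$. So $y$ is also
annihilated by $\La$, $Q$, and $[\La,[\La,Q]]=2\sum\la_k^2\pd_k$. As the $\la_k$
are distinct, all $\pd_ky$ vanish. Then $Qy=0$ gives $y=0$.

\emph{Step 2. If $m$ is a coordinate unit vector, then the equation}
\begin{equation}\label{eq:twist}
\na_tY=\na^3Y+6\na(uY)
\end{equation}
\emph{has only the zero solution.} Let $Y$ have order $N\ge0$ in the $u_j$. Apply
$\delta_{N+2}$ to \eqref{eq:twist}. The left-hand side gives $\delta_{N-1}Y$;
for $N=0$ this term comes from the summand $-u_2$ in $D_tw_k$. By
\eqref{eq:binom}, the right-hand side gives $3\na\delta_NY+\delta_{N-1}Y$. So
$\delta_NY=0$ by Step~1. Thus every solution depends on $x$, $t$, $w$ only.

Now apply $\delta_1$. We obtain $2HY=-3\na EY+2HY+6Y$, that is, $Y=\na y$ with
$y=\frac12EY$. The equality $\delta_0Y=0$ gives $Ey=0$, and then
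$2y=E\na y=-2Hy$. Thus $Hy=-y$.

By Step~1 and \eqref{eq:twist}, $\na_ty=\na^3y+6u\na y$. The Lenard operator
$\mathcal J=D^3+4uD+2u_1$ satisfies the standard identity
\[
(D_t-D^3-6D\circ u)\circ\mathcal J=\mathcal J\circ(D_t-D^3-6uD).
\]
It remains true with $\na$, $\na_t$ in place of $D$, $D_t$, since these pairs
have the same commutators with functions and with each other. Hence
$Y'=\na^3y+4u\na y+2u_1y$ is again a solution of \eqref{eq:twist}. By
\eqref{eq:binom},
\[
0=\delta_0Y'=-6\na y-2(\La+Q)y+4\na y=-2(y_x+2\La y).
\]
The functions $y_x$ and $\La y$ belong to the eigenvalues $-1$ and $-2$ of $H$,
so both vanish. Therefore $Y=-Qy$, and $HY=0$ for every solution of
\eqref{eq:twist}.

In particular, $HY'=0$. Being independent of the $u_j$, the polynomial $Y'$ in
these variables equals its constant term $(\La-Q)^3y$. The component of the
latter with $H$-eigenvalue $2$ is $-Q^3y$, whence $Q^3y=0$. On the other hand,
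the equalities $Ey=\La y=y_x=0$ and $Hy=-y$ imply $y=c(t)z^{-2}$. The rational
function $Q^3(z^{-2})$ has the leading polar term
\[
-24\,z^{-5}\det(1,\la_k,w_k^2)^3 ,
\]
and the determinant is not divisible by $z$, as one sees at $w_k=\la_k$. So
$c(t)=0$ and $Y=0$.

\emph{Step 3.} One has $\pd_i\circ D=(D-2w_i)\circ\pd_i$ and
$\pd_i\circ D_t=(D_t-2\theta_i)\circ\pd_i$. Thus $\pd_i\vf$ solves
\eqref{eq:twist} with $m$ the $i$th unit vector. By Step~2, $\vf$ is a local
symmetry of the KdV equation. It is known that any such symmetry has the form
\[
\vf=\alpha(1+6tu_1)+\beta(2u+xu_1+3tu_t)+\vf_0,
\]
where $\alpha$, $\beta$ are constants and $\vf_0$ is a linear combination of the
flows of the KdV hierarchy \cite{MS,KV-book}. By their Lax representations,
these flows lift to \eqref{eq:Ric}: there are functions $\chi_k^0$ with
$D\chi_k^0+2w_k\chi_k^0=-\vf_0$. Put
\[
\rho_k=\chi_k-\chi_k^0-6\alpha tDw_k-\beta(w_k+xDw_k+3tD_tw_k).
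\]
Then \eqref{eq:Ric} and \eqref{eq:phi} give
\[
D\rho_k+2w_k\rho_k=c_k-\alpha-2\beta\la_k .
\]
Hence $\rho_k$ does not depend on the $u_j$. Applying $\pd_l$ with $l\ne k$ and
using Step~1, we see that it does not depend on $w_l$. The coefficient of $u$
then shows that it does not depend on $w_k$ either. Finally, the coefficient of
$w_k$ gives $\rho_k=0$. So $c_k=\alpha+2\beta\la_k$.
\end{proof}

Thus the conclusion of \cite{IK}, in its original form, fails already for
compositions of the classical KdV transformations, and the covering $\tW_\la$ in
Theorem~\ref{thm:shadow} cannot in general be replaced by $W_\la$.

\end{document}
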